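\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\def\indep{\perp\!\!\!\perp}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\zd{\,\mathrm{d}}
\def\bh{\bm h}
\def\bq{\bm q}
\def\bet{\bm\eta}
\allowdisplaybreaks

\begin{document}
\title{Proximal Mediation Analysis with Unmeasured Pre-Treatment and Treatment-Induced Confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Shan and Li (2026) identified interventional direct and indirect effects from two proxies of an unmeasured treatment-induced confounder. They assumed that the treatment itself is unconfounded, and left open the case in which it is not. We treat that case with one baseline proxy, which may be binary even when the confounders are continuous. The two original proxies may still be affected by the treatment. For categorical variables, or under their surjectivity condition and an overlap condition, the effects are identified for every outcome if and only if the latent propensity score is determined by the covariates and the conditional law of the baseline proxy. We also determine which variables the baseline proxy may affect in categorical models, and the exact order of the ambiguity left by a bridge system of finite size. Finally, we construct a multiply robust estimator that accommodates machine learning.
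\end{abstract}

\section{Introduction}
Mediation analysis asks how much of the effect of a treatment passes through an intermediate variable. In observational studies, two kinds of hidden variables stand in the way. Consider a training program that may raise earnings through employment. Ability influences who enrolls, and so confounds the treatment. The program also changes motivation, which then confounds the relationship between employment and earnings. Treatment-induced confounders of the second kind generally prevent identification of natural effects, and interventional effects are a standard alternative \citep{vvr}. Their usual identification formula requires confounders of both kinds to be measured.

Proximal causal inference replaces such measurements by proxies \citep{miao,cui}. In mediation analysis, \citet{dukes}, \citet{baipath} and \citet{baistoch} allow a hidden pre-treatment confounder, while treatment-induced confounders are absent or observed. Conversely, \citet{zsl} and \citet{wu} allow a hidden treatment-induced confounder, for interventional and path-specific effects respectively, while the treatment is ignorable given observed covariates. \citet{zsl} pose the combination of the two as an open problem. One could regard the treatment and the mediator as successive treatments and apply \citet{ying}. This calls for a pair of proxies at the first stage as well, so that the pre-treatment confounder needs two proxies of its own, subject to completeness. The difficulty with the design of \citet{zsl} is that its proxies may describe the whole hidden state without revealing which part of that state preceded the treatment.

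Our approach is related to work on three measurements of one latent variable. Spectral methods use a third measurement, possibly binary, to distinguish all latent values \citep{hs,kp,deaner}. Our baseline proxy cannot do so, since it does not measure the treatment-induced confounder. Instead, we use it to turn the other two proxies into replicate measurements of the pre-treatment confounder. Transforming different views so that they share a conditional mean is an idea from multi-view mixture models \citep{anand}, and \citet{msu} recover higher latent moments in finite mixtures by a recursion on proxy moments. Robust scores for latent variables with three proxies appear in \citet{zhou}, \citet{egami} and \citet{guo}.

We make three contributions. First, we remove treatment ignorability from the two identification theorems of \citet{zsl}, which become the one-dimensional case of Theorems~\ref{t:out} and~\ref{t:med}. Second, we establish the limits of this extension. Theorem~\ref{t:sep} shows that our condition on the baseline proxy is necessary, and in particular that the two original proxies do not suffice. Theorem~\ref{t:arrows} shows that the baseline proxy may affect the mediator and the outcome, but nothing else. Theorem~\ref{t:rate} shows that the error bound for our formula has the optimal order. Third, we derive a score whose bias is an exact sum of products of nuisance errors. It is unbiased in sixteen configurations, which cover the four models of \citet{zsl}.

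Section~\ref{s:id} develops identification, Section~\ref{s:est} develops estimation, and Section~\ref{s:disc} discusses limitations. The supplementary material, appended below, contains the proofs.

\section{Nonparametric identification}\label{s:id}
\subsection{Preliminaries}
Let $A\in\{0,1\}$ be the treatment, $M$ the mediator and $Y$ the outcome. Let $X$ and $L$ be the observed pre-treatment and treatment-induced confounders, and let $V$ and $U$ be their unobserved counterparts. We observe $O=(X,N,A,L,Z,W,M,Y)$, where $N$, $Z$ and $W$ are proxies. Write
\[
H=(V,U),\qquad C=(A,L,M,X),\qquad I_c=\mathbb I(A=c).
\]
All variables take values in standard Borel spaces. The symbol $f$ denotes a density or mass function, and $\mathrm dm$ is a dominating measure for $M$. A bar denotes conditional expectation given $(H,C)$. We put $\mu(H,C)=\bar Y$ and $f_M=f(M\mid H,A,L,X)$.

Let $Y(a,m)$ and $M(a)$ be the potential outcome and mediator, and let $G(a')$ be a random draw from the law of $M(a')$ given $X$. Our target is $\psi=\psi^{a,a'}=E\{Y(a,G(a'))\}$. The interventional direct and indirect effects are $\psi^{1,0}-\psi^{0,0}$ and $\psi^{1,1}-\psi^{1,0}$.

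\begin{assumption}[Consistency]\label{a:con}
$M=M(A)$ and $Y=Y(A,M)$.
\end{assumption}
\begin{assumption}[Positivity]\label{a:pos}
(i) For $c=0,1$, $f(c\mid V,X)>0$, and $\omega_c=1/f(c\mid V,X)$ satisfies $E(\omega_c\mid X)<\infty$; (ii) $f(m\mid H,A,L,X)>0$ for all $m$.
\end{assumption}
\begin{assumption}[Latent ignorability]\label{a:ign}
For all $c$ and $m$, (i) $Y(c,m)\indep A\mid V,X$; (ii) $M(c)\indep A\mid V,X$; (iii) $Y(c,m)\indep M\mid H,A,L,X$.
\end{assumption}

For continuous $M$, part (iii) is understood to apply to the jointly measurable process $m\mapsto Y(c,m)$. Parts (i) and (ii) allow $V$ to confound every relationship in the model. Define
\[
\theta(m,V,X)=E\{Y(a,m)\mid V,X\},\qquad \lambda(m,V,X)=f(m\mid a',V,X).
\]
Then
\begin{equation}\label{e:psi}
\psi=E\int\gamma(m,X)\,g(m\mid X)\zd m,\qquad \gamma=E(\theta\mid X),\quad g=E(\lambda\mid X).
\end{equation}
Throughout, $Y$ and $Y(a,m)$ are square-integrable, $\lambda(m,V,X)$ is square-integrable given $X$, and \eqref{e:psi} converges absolutely. Statements about $(m,X)$ hold almost everywhere.

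\subsection{Proximal identification}
The next two assumptions are those of \citet{zsl}, with $H$ as the hidden confounder of $M$ and $Y$. They permit the arrows $A\to Z$, $A\to W$, $Z\to M$ and $W\to Y$.

\begin{assumption}[Proxies]\label{a:prox}
(i) $Z\indep Y\mid H,C$; (ii) $W\indep(M,Z)\mid H,A,L,X$.
\end{assumption}
\begin{assumption}[Completeness]\label{a:comp}
For almost every value of $C$, and every $t(H)$ that is square-integrable given that value, (i) $E(t\mid Z,C)=0$ implies $t=0$; (ii) $E(t\mid W,C)=0$ implies $t=0$.
\end{assumption}

In place of treatment ignorability, we use one baseline measurement $N$ with an unknown error distribution. No completeness condition is imposed on it.

\begin{assumption}[Baseline proxy]\label{a:base}
$N\indep(A,U,L,M,Z,W)\mid V,X$.
\end{assumption}

Let $e=(1,0,\dots,0)^\T$. A \emph{bridge system} is an integrable square matrix $K=K(N,X)$, chosen by the analyst, whose first row is $e^\T$ and whose conditional mean $\bar K=E(K\mid V,X)$ is nonsingular. Its \emph{features} are the coordinates of
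\[
S=S(V,X)=\bar K^{-1}e .
\]
They are unknown functions of the pre-treatment variables, and the first equals one. The system is \emph{solvable} if there are vectors $b=b(W,C)$ and $r=r(Z,C)$, with $b,r,Kb,Kr$ square-integrable, such that
\begin{equation}\label{e:sys}
E(Kb\mid Z,C)=e,\qquad E(Kr\mid W,C)=e .
\end{equation}
These equations involve only the observed data.

\begin{lemma}\label{l:rep}
Under Assumptions~\ref{a:prox}--\ref{a:base}, such vectors satisfy \eqref{e:sys} if and only if $\bar b=\bar r=S$.
\end{lemma}

Thus $b$ and $r$ are conditionally independent, unbiased measurements of the same pre-treatment quantity, although both are computed from post-treatment data. Their cross moment gives the Gram matrix of the features, which is enough for least squares on the latent scale.

For functions of $(V,X)$, put $\langle t,t'\rangle_c=E(I_c\,tt'\mid X)$. At each value of $X$, let $\Pi_c$ be the orthogonal projection onto the span of the features in this inner product. Given a sequence of systems, call $t$ \emph{approximable in arm $c$} if $\langle t-\Pi_ct,t-\Pi_ct\rangle_c\to0$ along the sequence. A superscript $+$ denotes the Moore--Penrose inverse.

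\begin{theorem}\label{t:out}
Let Assumptions~\ref{a:con}--\ref{a:base} hold. Suppose that an outcome bridge function $h(W,C)$ satisfies
\begin{equation}\label{e:h}
E(Y-h\mid Z,C)=0\quad\text{on }\{A=a\},
\end{equation}
where $h$ is square-integrable given $C$ and $h(W,a,L,m,X)$ is square-integrable given $(A=a,X)$. For a solvable system $K$, define
\begin{align*}
\alpha_c(X)&=\{E(I_c\,rb^\T\mid X)\}^+E(b\mid X),\\
\gamma_K(m,X)&=\alpha_a^\T E\{I_a\,r\,h(W,a,L,m,X)\mid X\},\\
g_K(m\mid X)&=\alpha_{a'}^\T E(b\mid A=a',M=m,X)\,f(a',m\mid X).
\end{align*}
(i) For any choice of the solutions $h$, $b$ and $r$,
\begin{equation}\label{e:err}
\gamma-\gamma_K=\langle\omega_a-\Pi_a\omega_a,\ \theta-\Pi_a\theta\rangle_a,\qquad
g-g_K=\langle\omega_{a'}-\Pi_{a'}\omega_{a'},\ \lambda-\Pi_{a'}\lambda\rangle_{a'} .
\end{equation}
(ii) Let $K_1,K_2,\dots$ be solvable systems, not necessarily distinct. Suppose that $\omega_a$ or $\theta$ is approximable in arm $a$, and that $\omega_{a'}$ or $\lambda$ is approximable in arm $a'$. Then $\psi$ is identified by
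\[
\psi=E\int\Big\{\lim_j\gamma_{K_j}(m,X)\Big\}\Big\{\lim_jg_{K_j}(m\mid X)\Big\}\zd m .
\]
\end{theorem}

A second strategy dispenses with the outcome bridge function.

\begin{theorem}\label{t:med}
Let Assumptions~\ref{a:con}--\ref{a:base} hold. Suppose that, for each solvable system in use, a vector $\bq(Z,C)$ of mediation bridge functions satisfies
\begin{equation}\label{e:q}
E(K\bq\mid W,C)=e/f(M\mid W,A,L,X)\quad\text{on }\{A=a\},
\end{equation}
where $\bq$, $K\bq$ and $1/f_M$ are square-integrable given $C$, and $\bq Y$ is integrable given $(A,M,X)$. Then both conclusions of Theorem~\ref{t:out} hold with
\[
\gamma_K(m,X)=\alpha_a^\T E(\bq Y\mid A=a,M=m,X)\,f(a,m\mid X).
\]
\end{theorem}

If $V$ is absent, take $K=b=r=1$. Lemma~\ref{l:rep} is then trivial, so each proof uses only one half of Assumption~\ref{a:comp}, and we recover Theorems 1 and 2 of \citet{zsl}. The following examples have $V$ present.

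\begin{example}[Binary proxy]\label{x:pow}
Let $N\in\{0,1\}$ and $\pi=P(N=1\mid V,X)$. The \emph{power system of degree $d$} has ones on the diagonal, $-N$ on the subdiagonal and zeros elsewhere. Its features are $1,\pi,\dots,\pi^d$. If $V$ has at most $d+1$ values and $\pi$ is one-to-one in $V$, they span all functions of $V$, and no limit is needed.
\end{example}

\begin{example}[Gaussian proxies]
Suppose that, given $(H,C)$, each of $Z$ and $W$ is normal with a fixed nonsingular covariance, and with mean equal to an injective linear function of $H$ plus a function of $C$. Then polynomials and exponentials in $V$ are conditional means of polynomials and exponentials in either proxy.

(a) Let $V$ be normal and let $N$ equal $V$ plus independent normal noise. For a vector $\phi$ of polynomials, the system $K=\left(\begin{smallmatrix}1&0\\-\phi(N)&I\end{smallmatrix}\right)$ has features $1$ and $E\{\phi(N)\mid V\}$, and is solvable. Polynomials are dense, so every square-integrable function of $V$ is approximable.

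(b) Let $V$ be a bounded scalar and let $N$ be binary with $\operatorname{logit}\pi=\beta_0+\beta_1V$, $\beta_1\ne0$. In the power system, replace each diagonal entry after the first by $1-N$. The features become the powers of the odds, $\exp\{k(\beta_0+\beta_1V)\}$. These systems are solvable, and their features are dense by the Weierstrass theorem. One binary measurement therefore suffices to adjust for a continuous confounder.
\end{example}

We next give a condition that does not refer to any particular system. Let $Q$ be the conditional law of $N$ given $(V,X)$, regarded as a random measure. We say that $N$ \emph{separates treatment propensities} if
\begin{equation}\label{e:sep}
f(1\mid V,X)\ \text{is a function of}\ (Q,X).
\end{equation}
This holds whenever different values of $V$ give different laws of $N$. For binary $N$ and scalar $V$, it is enough that $\pi$ be strictly monotone in $V$.

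\begin{corollary}\label{c:sep}
Let Assumptions~\ref{a:con}--\ref{a:base} hold, together with one of the following conditions:

(a) $(H,C,Z,W)$ takes finitely many values;

(b) the operator $t\mapsto E(t\mid Z,C)$ maps $\mathcal L_2(W,C)$ onto $\mathcal L_2(Z,C)$, and $f(m\mid H,A,L,X)\ge\epsilon(m)$ for some positive function $\epsilon$.

\noindent If \eqref{e:sep} holds, then $\psi$ is identified.
\end{corollary}

The surjectivity in (b) is Assumption 8 of \citet{zsl}. Under either condition, the existence of all bridge functions used in Theorem~\ref{t:out} is a consequence and need not be assumed.

\subsection{Sharpness of the conditions}
One would prefer to drop treatment ignorability without measuring anything new. The next result shows that this is impossible, and that \eqref{e:sep} is exactly what the new measurement must provide.

\begin{theorem}\label{t:sep}
Suppose that Assumptions~\ref{a:con}--\ref{a:base} hold and \eqref{e:sep} fails. Keep the law of $(H,N,C,Z,W)$ fixed. Then there are a bounded outcome and two causal models satisfying Assumptions~\ref{a:con}--\ref{a:base}, with pre-treatment confounders $V$ and $Q$ respectively, that give $(H,O)$ the same law. The interventional direct effect is zero in the first model and positive in the second.
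\end{theorem}

Conditions (a) and (b) depend only on the law that is kept fixed. Under either of them, \eqref{e:sep} is therefore necessary and sufficient for identification with every outcome. When $N$ is constant, \eqref{e:sep} reduces to $A\indep V\mid X$.

We now ask how much of Assumption~\ref{a:base} is needed. Consider structural equation models with independent errors and finitely many values for each variable, in the order $X,V,N,A,U,L,Z,W,M,Y$. Allow every arrow consistent with this order except $Z\to W$, $W\to M$ and $Z\to Y$, but require the children of $N$ to lie in a set $\mathcal E$. Let $\mathcal P(\mathcal E)$ consist of those models in which
\begin{itemize}
\item $(X,V,N,A,U,L,M)$ has full support;
\item $N$ is binary and $\pi$ is one-to-one in $V$;
\item each of $Z$ and $W$ is complete for $H$, both given $(A,L,X)$ and given $(N,C)$.
\end{itemize}

\begin{theorem}\label{t:arrows}
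The law of $O$ determines $\psi$ throughout $\mathcal P(\mathcal E)$ if and only if $\mathcal E\subseteq\{M,Y\}$.
\end{theorem}

In particular, $N$ may itself be a direct cause of both the mediator and the outcome.

Finally, suppose that only a system of finite size is known to be solvable. Fix an integer $s\ge1$. Let $\mathcal P_d$ consist of the models satisfying the hypotheses of Theorem~\ref{t:out}(i) for the power system of degree $d$, in which $N$ and $M$ are binary, $\pi=V\in[0,1]$, and $Y\in[0,1]$. We also require that $\omega_0,\omega_1,\theta,\lambda$ have continuous derivatives in $V$ of orders $0,\dots,s$, all bounded by $3$.

\begin{theorem}\label{t:rate}
Let $\delta_d$ be the supremum of $|\psi-\tilde\psi|$ over pairs of models in $\mathcal P_d$ with the same law of $O$. There are constants $0<c_s<C_s$ such that
\[
c_sd^{-2s}\le\delta_d\le C_sd^{-2s}\qquad\text{for all }d\ge1 .
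\]
\end{theorem}

The upper bound comes from \eqref{e:err}, so no other functional of the observed law has a smaller worst-case order. The lower bound also shows that the solvability requirement cannot simply be deleted from Theorem~\ref{t:out}.

\section{Estimation}\label{s:est}
\subsection{Semiparametric theory}
Plug-in versions of these formulas have first-order bias. We remove it by a Newton step for the equation $\bar KS=e$. For a matrix $R=R(Z,C)$ and any vector $b=b(W,C)$,
\begin{equation}\label{e:newton}
E\{b+R(e-Kb)\mid H,C\}=S+(\bar R-\bar K^{-1})(e-\bar K\bar b).
\end{equation}
The corrected features are thus unbiased if either $\bar b=S$ or $\bar R=\bar K^{-1}$.

In this section $Y$, $K$, $\bar K^{-1}$, $\omega_0$, $\omega_1$, $1/f_M$ and all working functions are bounded. The symbols $b$, $\bh$, $R$ and $\bq$ now denote working functions, with $b,\bh$ depending on $(W,C)$ and $R,\bq$ on $(Z,C)$. They are called \emph{correct} if, respectively,
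\[
\bar b=S,\qquad \bar\bh=S\mu,\qquad \bar R=\bar K^{-1},\qquad \bar\bq=S/f_M,
\]
where the conditions on $\bh$ and $\bq$ apply on $\{A=a\}$. As in the proofs of Lemma~\ref{l:rep} and Theorem~\ref{t:med}, these conditions are equivalent to observed conditional moment equations. Those for $b$ and $\bq$ are in \eqref{e:sys} and \eqref{e:q}, and the others are
\[
E(K\bh-eY\mid Z,C)=0,\qquad E(RK\mid W,C)=I .
\]

Let $\hat g$ and $\hat\gamma$ be working versions of $g$ and $\gamma$, and put
\[
\bet=\int\bh(W,a,L,m,X)\,\hat g(m\mid X)\zd m,\qquad \hat\tau=\int\hat\gamma(m,X)\,\hat g(m\mid X)\zd m .
\]
Write $h$ and $\eta$ for the first coordinates of $\bh$ and $\bet$. Let $\hat\omega_c=\hat\alpha_c(X)^\T S$, and let $\hat\xi$ and $\hat\zeta$ be working versions of
\[
\xi(V,X)=\int\theta\,\hat g\zd m,\qquad \zeta(V,X)=\int\hat\gamma\,\lambda\zd m .
\]
We require $\hat\xi$, $\hat\zeta$, $\hat\omega_a\hat\xi$ and $\hat\omega_{a'}\hat\zeta$ to be linear in $S$, with known coefficients depending on $X$. For example, one may use polynomials of degree $d$ in $\pi$ with the power system of degree $2d$. There is then a known vector $u=u(C)$ such that
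\[
u^\T S=I_{a'}\hat\omega_{a'}\{\hat\gamma(M,X)-\hat\zeta\}-I_a\hat\omega_a\hat\xi+\hat\xi+\hat\zeta-\hat\tau .
\]
Collect $K$ and the working functions in $\Delta$, and define the observed-data score
\begin{align}
\Gamma(O;\Delta)={}&I_a\,\hat g(M\mid X)\,\hat\alpha_a^\T\bq\,(Y-h)+I_a\,\hat\alpha_a^\T\{\bet+R(e\eta-K\bet)\}\notag\\
&+u^\T\{b+R(e-Kb)\}.\label{e:score}
\end{align}

\begin{theorem}\label{t:bias}
Under Assumptions~\ref{a:con}--\ref{a:prox} and~\ref{a:base}, $E\{\Gamma(O;\Delta)\}-\psi=B_1+B_2+B_3+B_4$, where
\begin{align*}
B_1={}&E\big\{I_a\,\hat g(M\mid X)\,\hat\alpha_a^\T(\bar\bq-S/f_M)(\mu-\bar h)\big\}\\
&+E\big\{I_a\,\hat\alpha_a^\T(\bar R-\bar K^{-1})(e\bar\eta-\bar K\bar\bet)+u^\T(\bar R-\bar K^{-1})(e-\bar K\bar b)\big\},\\
B_2={}&E\{(\hat\omega_a/\omega_a-1)(\xi-\hat\xi)\},\qquad
B_3=E\{(\hat\omega_{a'}/\omega_{a'}-1)(\zeta-\hat\zeta)\},\\
B_4={}&-E\int(\hat g-g)(\hat\gamma-\gamma)\zd m .
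\end{align*}
\end{theorem}

This identity requires neither the existence nor the uniqueness of correct bridge functions. If $V$ is absent, $K=1$ and all working functions are correct, then $\xi=\zeta=\hat\tau$, and $\Gamma-\psi$ is the efficient influence function in Theorem 3 of \citet{zsl}.

\subsection{Multiply robust estimation}
Let $P_n$ denote the average over $n$ independent observations. Suppose that $\Delta=\Delta_\beta$ is indexed by a finite-dimensional parameter.

\begin{theorem}\label{t:mr}
In the setting of Theorem~\ref{t:bias}, let $\hat\beta$ be an asymptotically linear estimator of some $\beta^*$. Let $\Gamma(O;\Delta_\beta)$ be continuously differentiable near $\beta^*$, with gradient dominated by an integrable function. Then $P_n\Gamma(O;\Delta_{\hat\beta})$ is consistent for $\psi$ and asymptotically normal if, at $\beta^*$, one member of each of the following pairs is correct:
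\[
(\bh,b)\ \text{or}\ (\bq,R);\qquad \hat\omega_a\ \text{or}\ \hat\xi;\qquad \hat\omega_{a'}\ \text{or}\ \hat\zeta;\qquad \hat g\ \text{or}\ \hat\gamma .
\]
\end{theorem}

The condition concerns the limits of the fitted functions, and a fit that uses another working model may inherit its misspecification. When $V$ is absent, take $K=b=R=1$, $\hat\gamma=\iint h\hat f(w,l\mid a,X)\zd w\zd l$ and $\hat\xi=\hat\zeta=\hat\tau$. Each of the four models in Theorem 4 of \citet{zsl} then satisfies the condition. Modeling $\gamma$ directly gives further protection even in their setting: correct $\bq$, $\hat\gamma$ and treatment weights suffice when both $h$ and the mediator density are wrong.

\subsection{Debiased machine learning}
Following \citet{dml}, split the sample into a fixed number of equal folds, and fit $\hat\Delta^{(k)}$ outside the $k$th fold. The system $K$ may be fitted too, and may grow with $n$. Let $\hat\psi$ be the average of the scores $\Gamma(O_i;\hat\Delta^{(k)})$, each evaluated on its own fold.

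\begin{theorem}\label{t:dml}
In the setting of Theorem~\ref{t:bias}, suppose that for every $k$, (i) $\|\Gamma(\cdot\,;\hat\Delta^{(k)})-\Gamma_0\|_2=o_p(1)$ for a fixed square-integrable $\Gamma_0$; (ii) $B_1,\dots,B_4$ are $o_p(n^{-1/2})$ at $\hat\Delta^{(k)}$. Then $n^{1/2}(\hat\psi-\psi)$ converges to a centered normal law with variance $\operatorname{var}(\Gamma_0)$, which is consistently estimated by the sample variance of the scores.
\end{theorem}

For systems of fixed size and uniformly bounded fits, the Cauchy--Schwarz inequality gives (ii) whenever the product of the two $\mathcal L_2$ errors in each pair of Theorem~\ref{t:mr} is $o_p(n^{-1/2})$. The errors of the bridge functions need only be measured after conditioning on $(H,C)$.

\section{Discussion}\label{s:disc}
One baseline proxy allows interventional effects to be identified when both the pre-treatment and the treatment-induced confounders are hidden. Its role is to indicate which part of the hidden state came before the treatment, and Theorem~\ref{t:sep} shows that the two original proxies cannot supply this information.

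Two limitations remain. First, $Z$ and $W$ must be complete for $(V,U)$, not for $U$ alone. This is the usual proximal requirement when $V$ also confounds the mediator and the outcome, but it is a substantive one. Second, we do not claim that \eqref{e:score} is efficient when $V$ is present. The model then has testable restrictions, such as the symmetry of $E(rb^\T\mid C)$, and exploiting them may reduce the variance.

\section*{Supplementary material}

\subsection*{S1. Proofs of the identification results}

\begin{proof}[Proof of Lemma~\ref{l:rep}]
By Assumptions~\ref{a:prox}(ii) and~\ref{a:base}, $N$, $Z$ and $W$ are mutually independent given $(H,C)$, and $E(K\mid H,C)=E(K\mid V,X)$. Hence $E(Kb\mid H,C,Z)=\bar K\bar b$, which is square-integrable, and
\[
E(Kb-e\mid Z,C)=E(\bar K\bar b-e\mid Z,C).
\]
By Assumption~\ref{a:comp}(i), this vanishes if and only if $\bar K\bar b=e$. Exchanging $Z$ and $W$ gives the statement for $r$.
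\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:out}]
Lemma~\ref{l:rep} and the conditional independence of $Z$ and $W$ give
\[
E(I_c\,rb^\T\mid X)=E(I_c\,SS^\T\mid X),\qquad E(b\mid X)=E(S\mid X)=\langle S,\omega_c\rangle_c .
\]
Also $\langle\omega_c,\omega_c\rangle_c=E(\omega_c\mid X)<\infty$. Thus $\alpha_c$ solves the normal equations, and $\alpha_c^\T S=\Pi_c\omega_c$.

By Assumption~\ref{a:prox}, equation \eqref{e:h} reads $E(\mu-\bar h\mid Z,C)=0$. Completeness gives $\bar h=\mu$ on $\{A=a\}$, as in \citet{zsl}. The law of $W$ given $(H,C)$ does not depend on $M$. By positivity and Assumptions~\ref{a:con} and~\ref{a:ign}(iii), it follows that on $\{A=a\}$, for almost every $m$,
\[
E\{h(W,a,L,m,X)\mid H,C\}=\mu(H,a,L,m,X)=E\{Y(a,m)\mid H,A,L,X\}.
\]
Conditioning on $(H,C)$ and then using Assumption~\ref{a:ign}(i), we obtain
\begin{align}
E\{I_a\,r\,h(W,a,L,m,X)\mid X\}&=E\{I_aS\mu(H,a,L,m,X)\mid X\}\notag\\
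&=E\{I_aS\,Y(a,m)\mid X\}=\langle S,\theta\rangle_a .\label{e:cross}
\end{align}
Since $\bar b=S$, Bayes' rule gives $E(b\mid a',m,X)f(a',m\mid X)=\langle S,\lambda\rangle_{a'}$. Therefore
\[
\gamma_K=\langle\Pi_a\omega_a,\theta\rangle_a,\qquad g_K=\langle\Pi_{a'}\omega_{a'},\lambda\rangle_{a'} .
\]
On the other hand, $\gamma=\langle\omega_a,\theta\rangle_a$ and $g=\langle\omega_{a'},\lambda\rangle_{a'}$. Subtracting and using orthogonality proves \eqref{e:err}. In part (ii), one factor in each inner product tends to zero in norm and the other stays bounded. Hence $\gamma_{K_j}\to\gamma$ and $g_{K_j}\to g$, and \eqref{e:psi} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:med}]
Because $W\indep M\mid H,A,L,X$, Bayes' rule and positivity give $E(1/f_M\mid W,C)=1/f(M\mid W,A,L,X)$. So \eqref{e:q} reads $E(\bar K\bar\bq-e/f_M\mid W,C)=0$, and Assumption~\ref{a:comp}(ii) gives $\bar\bq=S/f_M$ on $\{A=a\}$. By Assumption~\ref{a:prox}(i), $E(\bq Y\mid H,C)=S\mu/f_M$ there. Applying Bayes' rule again,
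\[
E(\bq Y\mid a,m,X)f(a,m\mid X)=E\{I_aS\mu(H,a,L,m,X)\mid X\}=\langle S,\theta\rangle_a .
\]
This replaces \eqref{e:cross}, and the rest of the preceding proof is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sep}]
Let $\mathcal T_W:\mathcal L_2(W,C)\to\mathcal L_2(H,C)$ and $\mathcal T_Z:\mathcal L_2(Z,C)\to\mathcal L_2(H,C)$ be the conditional expectation operators. Their adjoints are injective by Assumption~\ref{a:comp}. Under (a), both operators are therefore onto. Under (b), $\mathcal T_Z^*\mathcal T_W$ is onto, so $\mathcal T_Z^*$ is a bijection and has a bounded inverse. Again both $\mathcal T_Z$ and $\mathcal T_W$ are onto.

Choose $h$ with $\mathcal T_Wh=\mu$. It solves \eqref{e:h}. A lower bound $\epsilon(m)$ as in (b) also exists under (a), and
\[
\int\epsilon(m)\,E\{I_a\,h(W,a,L,m,X)^2\}\zd m\le E(h^2)<\infty .
\]
So $h$ has the integrability required in Theorem~\ref{t:out}.

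Let $\phi_1,\phi_2,\dots$ be the indicators of a countable algebra generating the Borel sets of the range of $N$. The variables $\bar\phi_i=E\{\phi_i(N)\mid V,X\}$ generate $\sigma(Q)$. We construct a system $K_j$ whose features are the monomials of degree at most $j$ in $\bar\phi_1,\dots,\bar\phi_j$. List these monomials by degree. Each nonconstant one equals some $\bar\phi_i$ times an earlier one. In its row, put $1$ on the diagonal, $-\phi_i(N)$ in the column of that earlier monomial, and zeros elsewhere. The matrix $K_j$ and its features are bounded, so $K_j$ is solvable by Lemma~\ref{l:rep} and the first paragraph.

By the Stone--Weierstrass theorem, polynomials are dense in $\mathcal L_2$ of any finite Borel measure on $[0,1]^{\mathbb N}$. Under \eqref{e:sep}, $\omega_c$ is a function of $(\bar\phi_i)_{i\ge1}$ at each value of $X$, and hence is approximable in arm $c$. Theorem~\ref{t:out}(ii) applies.
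\end{proof}

\subsection*{S2. Proofs of the sharpness results}

\begin{proof}[Proof of Theorem~\ref{t:sep}]
Put $t(V,X)=f(1\mid V,X)-f(1\mid Q,X)$. Then $E(t\mid Q,X)=0$ and $E(t^2)>0$. The first model is the given one with $Y(c,m)=t(V,X)$ for all $c$ and $m$. In it, $\psi^{1,0}=\psi^{0,0}=0$.

For the second model, note that the law of $N$ given $(H,C,Z,W)$ is $Q$, so that $N\indep(H,C,Z,W)\mid Q,X$. Draw $(Q,X,N,A)$ from its original law. For $c=0,1$, draw a vector $(H,L,Z,W,M)(c)$ from the original law of $(H,L,Z,W,M)$ given $(A=c,Q,X)$. Make these two draws independent of each other and of $(N,A)$, given $(Q,X)$. The factual variables are those with $c=A$, and $Y(c,m)=t\{V(c),X\}$. The pre-treatment confounder is now $Q$, and all of $H$ is treatment-induced.

The law of $(H,O)$ is the same in the two models, and $Q$ is a function of $(H,X)$. Assumptions~\ref{a:pos}(ii), \ref{a:prox} and~\ref{a:comp} therefore carry over. Assumption~\ref{a:pos}(i) follows from Jensen's inequality, and Assumptions~\ref{a:con}, \ref{a:ign} and~\ref{a:base} hold by construction. Finally,
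\[
E(t\mid A=1,Q,X)=\frac{E(t^2\mid Q,X)}{f(1\mid Q,X)},\qquad
E(t\mid A=0,Q,X)=-\frac{E(t^2\mid Q,X)}{f(0\mid Q,X)} .
\]
The means of these quantities are $\psi^{1,0}$ and $\psi^{0,0}$ in the second model, so $\psi^{1,0}>0>\psi^{0,0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:arrows}]
\emph{Sufficiency.} Let $\mathcal E\subseteq\{M,Y\}$. The structural equations imply Assumption~\ref{a:ign}(i)--(ii) and
\begin{gather*}
N\indep(A,U,L,Z,W)\mid V,X,\\
Z\indep(N,W)\mid H,A,L,X,\qquad W\indep(N,Z,M)\mid H,A,L,X.
\end{gather*}
Hence Lemma~\ref{l:rep} holds with $(A,L,X)$ in place of $C$. Use the power system whose degree is the number of values of $Z$. By completeness and finiteness it is solvable. That degree is at least the number of values of $V$, so the features span all functions of $V$.

Assumptions~\ref{a:ign}(iii), \ref{a:prox} and~\ref{a:comp} hold with $N$ adjoined to $L$. Thus $E(Y-h\mid Z,N,C)=0$ has a solution $h(W,N,C)$. As in S1, every solution satisfies, on $\{A=a\}$,
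\[
E\{h(W,N,a,L,m,X)\mid H,N,A,L,X\}=E\{Y(a,m)\mid H,N,A,L,X\}.
\]
The second independence above now gives $E\{I_a\,r\,h(W,N,a,L,m,X)\mid X\}=\langle S,\theta\rangle_a$, as well as the Gram identity. The third gives $E(b\mid A,M,X)=E(S\mid A,M,X)$. The proof of Theorem~\ref{t:out} then yields $\gamma_K=\gamma$ and $g_K=g$.

\emph{Necessity.} For each of the other five arrows, we give two models with the same law of $O$ and different values of $\psi$. Model I has no arrow out of $N$, and Model II has only the arrow in question. In all of them $X$ is constant and $M$ is an independent fair coin with no effect on $Y$.

Let $(N,T_1,T_2,A)$ be a Markov chain of fair binary variables, each differing from its predecessor with probability $1/3$. Let $D\sim\text{Bernoulli}(1/3)$ be independent of the chain, and let $Y=T_2\oplus D$, where $\oplus$ is addition modulo two. Take $V=T_1$ in Model I and $V=T_2$ in Model II. The remaining variables are as follows, with a dash for a constant.
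\[
\begin{array}{c|ccccc}
\text{Arrow}&U\text{ in I}&U\text{ in II}&L&Z&W\\\hline
N\to U&T_2&T_1&-&(T_1,T_2)&(T_1,T_2)\\
N\to L&-&-&T_1\oplus T_2&T_1&T_1\\
N\to Z&-&-&-&T_1&T_2\\
N\to W&T_2\oplus D&D&-&(T_2,D)&(T_1,\,T_2\oplus D)
\end{array}
\]
In Model I, $N$ is independent of everything else given $T_1$. In Model II, $N\indep A\mid T_2$, and $T_1$ is generated from $(T_2,N)$ at the head of the indicated arrow. In every case one of $Z$ and $W$ is a function of $(H,L)$, and $Y$ is generated from $(H,L,W)$ and independent noise. Each law thus factorizes according to the required graph.

Full support is immediate. The values of $\pi$ are $1/3,2/3$ in Model I and $4/9,5/9$ in Model II. For completeness, observe that the table of $(T_1,T_2)$ has odds ratio $4$ given $A$, and also given $(N,A,M)$. In the first two rows both proxies determine $H$ given $L$. In the third row, one proxy equals $H$, and the other has that nonsingular table with $H$. In the fourth row, one proxy equals $H$, and the table of the other with $H$ is block diagonal in the value of $T_2\oplus D$. Each block has odds ratio $4$.

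In these models $\psi^{a,a'}=E\{E(Y\mid A=a,V)\}$, which is $1/2$ in Model II. In Model I, $P(T_2=1\mid A=1,T_1)$ takes the values $4/5$ and $1/2$. Hence $\psi^{1,a'}=\frac13+\frac13\cdot\frac{13}{20}=\frac{11}{20}$, and $\psi^{0,a'}=\frac9{20}$ by symmetry.

For $N\to A$, let $T\sim\text{Bernoulli}(1/3)$ and $A\sim\text{Bernoulli}(2/3)$ be independent. Let $N$ be $T$ flipped independently with probability $1/3$. Put $Z=W=Y=T$, with $U$ and $L$ constant. Model I has $V=T$ and $\psi=1/3$. Model II has $V=\mathbb I(T=A)$. It generates $A$ from $(V,N)$ and sets $Z=W=Y=AV+(1-A)(1-V)$. Its values of $\pi$ are $2/5$ and $1/2$, and both proxies determine $V$ given $A$. In this model $\psi^{1,a'}=P(V=1)=4/9$ and $\psi^{0,a'}=5/9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
\emph{Upper bound.} By Jackson's theorem, a function on $[0,1]$ whose derivatives of orders $0,\dots,s$ are continuous and bounded by $3$ is uniformly within $O_s(d^{-s})$ of a polynomial of degree at most $d$. Both errors in \eqref{e:err} are thus $O_s(d^{-2s})$. Two models with the same observed law share $\gamma_K$ and $g_K$, and their functions $\gamma$ and $g$ lie in $[0,1]$. The bound follows from \eqref{e:psi}.

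\emph{Lower bound, step 1: two latent densities.} Take $a=1$; for $a=0$, exchange the arms. Let $\ell=2d+2$ and $x=2v-1$. In terms of Jacobi polynomials, put
\[
\rho(v)=\ell^{1/2}(1-x^2)^{s+1}P_\ell^{(s+1,s+1)}(x).
\]
This function is orthogonal on $[0,1]$ to all polynomials of degree at most $2d+1$. Rodrigues' formula gives
\[
\frac{\mathrm d}{\mathrm dx}\big\{(1-x^2)^kP_n^{(k,k)}\big\}=-2(n+1)(1-x^2)^{k-1}P_{n+1}^{(k-1,k-1)} .
\]
We use two facts from \citet[Theorems 7.32.2 and 8.21.8]{szego}, for fixed $k\ge1$. First, $(1-x^2)^{k/2+1/4}|P_n^{(k,k)}(x)|=O(n^{-1/2})$ uniformly on $[-1,1]$. Second, uniformly on compact subsets of $(0,\pi)$,
\[
n^{1/2}P_n^{(k,k)}(\cos y)=\kappa(y)\cos\{(n+k+\tfrac12)y+y_0\}+O(n^{-1}),
\]
where $\kappa$ is positive and continuous and $y_0$ is a constant. The first fact gives $\|\rho^{(j)}\|_\infty=O_s(\ell^j)$ for $j\le s$. The second shows that $\int_0^1\rho^2$ is bounded away from zero, uniformly in $d$. Let $\varepsilon=c\,\ell^{-s}$, with $c>0$ small and depending only on $s$. Then $p=1$ and $\tilde p=1+\varepsilon\rho$ are densities with values in $[1/2,3/2]$, whose moments agree up to order $2d+1$.

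\emph{Step 2: matching polynomials.} We construct four sequences of polynomials $(w_i)$, $(z_i)$, $(\tilde w_i)$ and $(\tilde z_i)$, indexed by $i\ge0$. Each will have dense span in $\mathcal L_2[0,1]$ and will begin with $1,v,\dots,v^d$, and they will satisfy
\begin{equation}\label{e:match}
\int v^\nu w_iz_j\,p\zd v=\int v^\nu\tilde w_i\tilde z_j\,\tilde p\zd v\qquad(\nu=0,1;\ i,j\ge0).
\end{equation}
The initial terms satisfy \eqref{e:match} by step 1. We require the degree of each later term to exceed that of its predecessor by at least two.

Suppose that finitely many pairs $(w_i,\tilde w_i)$ and $(z_j,\tilde z_j)$ have been chosen. By the rule on degrees, the polynomials $1,v,\dots,v^{d+1}$ and $\tilde z_j,v\tilde z_j$ for $j>d$ are linearly independent. Hence $J(v^\nu\tilde z_j)=v^\nu z_j$ defines a linear map on their span $\mathcal F$. Given $k$, let the next $w$ be $v^k+v^n$, with $n$ large. Since $\mathcal F$ is finite-dimensional, there is $\tilde w\in\mathcal F$ such that
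\[
\int\tilde w\,t\,\tilde p\zd v=\int w\,(Jt)\,p\zd v\qquad\text{for all }t\in\mathcal F .
\]
Add to $\tilde w$ an orthogonal polynomial for $\tilde p$ of sufficiently high degree. The new pair then obeys both \eqref{e:match} and the rule on degrees.

By symmetry, any of the four sequences can be the one that receives $v^k+v^n$. Arrange the steps so that each sequence receives such a term infinitely often for every $k$. Because $v^n\to0$ in $\mathcal L_2[0,1]$, each closed span contains every monomial.

\emph{Step 3: the models.} In both models, $X$, $U$ and $L$ are constant, $A$ is a fair coin, and $M$ is an independent fair coin. Given $A=1$, $V$ is uniform. Given $A=0$, it has density $p$ in the first model and $\tilde p$ in the second. Let $N\sim\text{Bernoulli}(V)$, $Y(1,m)=\frac12+\varepsilon\rho(V)$ and $Y(0,m)=0$. The three proxies are independent given $(V,A)$.

If $A=1$, let $Z=W=V$. If $A=0$, let $W$ take the values $(i,\sigma)$, for $i\ge0$ and $\sigma=\pm1$, with
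\[
P\{W=(i,\sigma)\mid V=v,A=0\}=2^{-i-2}\{1+\sigma c_iw_i(v)\}.
\]
Define $Z$ in the same way from $(z_i)$, and use $(\tilde w_i)$ and $(\tilde z_i)$ in the second model. Here $c_i>0$ is so small that its product with each of the four $i$th polynomials is bounded by $1/2$.

Since $w_0=z_0=1$, the law of $(N,Z,W)$ given $A=0$ depends only on the integrals in \eqref{e:match}. So the two models have the same observed law. In arm $0$, each $w_i(V)$ is the conditional mean of the bounded function $2^{i+1}c_i^{-1}[\mathbb I\{W=(i,1)\}-\mathbb I\{W=(i,-1)\}]$, and likewise for the other three sequences. Density of the spans gives Assumption~\ref{a:comp}, and their initial terms make the power system solvable. Both facts are trivial in arm $1$, where $h=\frac12+\varepsilon\rho(W)$ solves \eqref{e:h}.

The weights are $\omega_1=1+p$ and $\omega_0=1+1/p$, with $\tilde p$ in place of $p$ in the second model. Both models therefore lie in $\mathcal P_d$ if $c$ is small. Their targets differ by $\frac12\varepsilon^2\int_0^1\rho^2\ge c_sd^{-2s}$.
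\end{proof}

\subsection*{S3. Proofs of the estimation results}

\begin{proof}[Proof of Theorem~\ref{t:bias}]
The conditional independence of $N$, $Z$ and $W$ gives \eqref{e:newton}, and in the same way
\[
E\{\bet+R(e\eta-K\bet)\mid H,C\}=S\bar\eta+(\bar R-\bar K^{-1})(e\bar\eta-\bar K\bar\bet).
\]
Assumption~\ref{a:prox} gives $E\{\bq(Y-h)\mid H,C\}=\bar\bq(\mu-\bar h)$. Hence
\[
E(\Gamma)=B_1+E\big\{I_a\hat\omega_a\,\hat g(M\mid X)(\mu-\bar h)/f_M\big\}+E(I_a\hat\omega_a\bar\eta)+E(u^\T S).
\]
By Assumption~\ref{a:prox}(ii), $\bar\eta=\int\bar h(H,a,L,m,X)\hat g(m\mid X)\zd m$ on $\{A=a\}$. Integrating over $M$ given $(H,A,L,X)$, the two middle terms add up to
\[
E\Big\{I_a\hat\omega_a\int\mu(H,a,L,m,X)\,\hat g(m\mid X)\zd m\Big\}=E\{(\hat\omega_a/\omega_a)\,\xi\}.
\]
The definition of $u$ gives
\[
E(u^\T S)=E\{(\hat\omega_{a'}/\omega_{a'})(\zeta-\hat\zeta)-(\hat\omega_a/\omega_a)\hat\xi+\hat\xi+\hat\zeta-\hat\tau\}.
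\]
Therefore $E(\Gamma)=B_1+B_2+B_3+E(\xi+\zeta-\hat\tau)$. The last term equals
\[
E\int(\gamma\hat g+\hat\gamma g-\hat\gamma\hat g)\zd m=\psi+B_4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mr}]
If $(\bq,R)$ is correct, then $B_1=0$. If $(\bh,b)$ is correct, then $\bar K\bar b=e$, and on $\{A=a\}$ we have $\bar h=\mu$ and $\bar\bet=S\bar\eta$. Again $B_1=0$. The other three pairs make $B_2$, $B_3$ and $B_4$ vanish, so $E\{\Gamma(O;\Delta_{\beta^*})\}=\psi$. By the mean value theorem and the uniform law of large numbers,
\[
P_n\Gamma(O;\Delta_{\hat\beta})=P_n\Gamma(O;\Delta_{\beta^*})+E\{\partial_\beta\Gamma(O;\Delta_{\beta^*})\}^\T(\hat\beta-\beta^*)+o_p(n^{-1/2}).
\]
Asymptotic linearity of $\hat\beta$ and the central limit theorem complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dml}]
Condition on the data outside fold $k$. By Theorem~\ref{t:bias} and (ii), the mean of $\Gamma(O;\hat\Delta^{(k)})$ is $\psi+o_p(n^{-1/2})$. Together with (i), this implies $E(\Gamma_0)=\psi$. The average of $\Gamma(O;\hat\Delta^{(k)})-\Gamma_0$ over the fold thus has conditional mean $o_p(n^{-1/2})$ and conditional variance $o_p(n^{-1})$. Chebyshev's inequality gives $\hat\psi=P_n\Gamma_0+o_p(n^{-1/2})$. By Markov's inequality and (i), the average squared difference between the fitted scores and $\Gamma_0$ is $o_p(1)$, which proves the claim about the variance.
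\end{proof}

\begin{thebibliography}{99}
\bibitem[Anandkumar et~al.(2014)]{anand} Anandkumar, A., Ge, R., Hsu, D., Kakade, S.~M., and Telgarsky, M. (2014). Tensor decompositions for learning latent variable models. \emph{Journal of Machine Learning Research}, 15.
\bibitem[Bai et~al.(2026a)]{baipath} Bai, Y., Wu, S., Sun, B., and Cui, Y. (2026a). Proximal path-specific inference. arXiv:2605.09462.
\bibitem[Bai et~al.(2026b)]{baistoch} Bai, Y., Sun, B., and Cui, Y. (2026b). Direct and indirect effects of stochastic interventions under unmeasured confounding. arXiv:2612.18353.
\bibitem[Chernozhukov et~al.(2018)]{dml} Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W., and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{The Econometrics Journal}, 21.
\bibitem[Cui et~al.(2024)]{cui} Cui, Y., Pu, H., Shi, X., Miao, W., and Tchetgen Tchetgen, E. (2024). Semiparametric proximal causal inference. \emph{Journal of the American Statistical Association}, 119.
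\bibitem[Deaner(2022)]{deaner} Deaner, B. (2022). Controlling for latent confounding with triple proxies. arXiv:2204.13815.
\bibitem[Dukes et~al.(2023)]{dukes} Dukes, O., Shpitser, I., and Tchetgen Tchetgen, E. (2023). Proximal mediation analysis. \emph{Biometrika}, 110.
\bibitem[Egami and Shin(2026)]{egami} Egami, N. and Shin, S. (2026). Debiased inference for AI-generated data without gold-standard labels: Identification via multiple imperfect measurements. arXiv:2608.18294.
\bibitem[Guo et~al.(2026)]{guo} Guo, H., Ghassami, A., Shpitser, I., and Ogburn, E.~L. (2026). Functional estimation under proxy-based full-law identification. arXiv:2609.15899.
\bibitem[Hu and Schennach(2008)]{hs} Hu, Y. and Schennach, S.~M. (2008). Instrumental variable treatment of nonclassical measurement error models. \emph{Econometrica}, 76.
\bibitem[Kuroki and Pearl(2014)]{kp} Kuroki, M. and Pearl, J. (2014). Measurement bias and effect restoration in causal inference. \emph{Biometrika}, 101.
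\bibitem[Mazaheri et~al.(2025)]{msu} Mazaheri, B., Squires, C., and Uhler, C. (2025). Synthetic potential outcomes and causal mixture identifiability. In \emph{Proceedings of AISTATS}.
\bibitem[Miao et~al.(2018)]{miao} Miao, W., Geng, Z., and Tchetgen Tchetgen, E. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika}, 105.
\bibitem[Szeg\H{o}(1975)]{szego} Szeg\H{o}, G. (1975). \emph{Orthogonal Polynomials}, 4th edition. American Mathematical Society.
\bibitem[VanderWeele et~al.(2014)]{vvr} VanderWeele, T.~J., Vansteelandt, S., and Robins, J.~M. (2014). Effect decomposition in the presence of an exposure-induced mediator-outcome confounder. \emph{Epidemiology}, 25.
\bibitem[Wu et~al.(2026)]{wu} Wu, S., Bai, Y., and Cui, Y. (2026). Proximal mediation analysis with hidden recanting witnesses. arXiv:2606.17600.
\bibitem[Ying et~al.(2023)]{ying} Ying, A., Miao, W., Shi, X., and Tchetgen Tchetgen, E. (2023). Proximal causal inference for complex longitudinal studies. \emph{Journal of the Royal Statistical Society, Series B}, 85.
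\bibitem[Zhang et~al.(2026)]{zsl} Zhang, X., Shan, J., and Li, W. (2026). Proximal mediation analysis with unmeasured treatment-induced confounding. arXiv:2607.02901.
\bibitem[Zhou and Tchetgen Tchetgen(2024)]{zhou} Zhou, Y. and Tchetgen Tchetgen, E. (2024). Causal inference with a hidden treatment. arXiv:2405.09080.
\end{thebibliography}

\end{document}
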